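\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{times}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\def\eps{\epsilon}
\def\tO{\tilde{O}}
\newcommand{\polylog}{{\rm polylog}}
\newcommand{\poly}{{\rm poly}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}{Remark}

\begin{document}

\title{Hopsets in a Constant Number of Adaptive Rounds, \\ and Massively Parallel Shortest Paths on Small Machines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the {\em Adaptive Massively Parallel Computation} (AMPC) model, an $n$-vertex, $m$-edge graph is processed by machines that have $S=n^\delta$ words of memory each, for an arbitrarily small constant $\delta>0$. Within a round, a machine may adaptively read $O(S)$ words from the output of the previous round.

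Connectivity, minimum spanning forest and maximal independent set can all be solved in $O(1)$ rounds of this model. For shortest paths, the best bound that we are aware of is polylogarithmic, and it comes from simulating non-adaptive algorithms. We show that a constant number of rounds suffices for this problem too. For any constants $\delta,\eps,\gamma>0$, we give a {\em deterministic} $O(1)$-round algorithm that computes a $(1+\eps)$-approximate shortest-path tree of a weighted undirected graph, with total memory $O((m+n)\cdot n^\gamma)$. Neither the number of rounds nor the approximation depends on the edge weights.

The algorithm also works on much smaller machines. For any $\log^2 n\le S\le n$ it takes $O(1+\lambda\log\lambda)$ rounds, where $\lambda=\log_S n$. In the variant of the model in which a key may hold only $O(S)$ values, it takes $O(\lambda+\lambda^2\log\lambda)$ rounds, and there every deterministic algorithm needs $\Omega(\lambda)$ rounds. These results follow from a construction, within the same bounds, of a hopset whose hopbound depends only on $\eps$ and $\gamma$.
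\end{abstract}

\section{Introduction}

\subsection{Shortest Paths in the Adaptive Model}

Let $G=(V,E,w)$ be a weighted undirected graph with $n$ vertices and $m$ edges, and let $d_G$ be its distance function. A {\em $(1+\eps)$-approximate shortest-path tree} for a source $s$ is a subtree of $G$ that spans the component of $s$, and in which every vertex $v$ is at distance at most $(1+\eps)\cdot d_G(s,v)$ from $s$. We study the number of rounds needed to find such a tree when no machine can hold more than a small part of the vertex set.

In the Massively Parallel Computation (MPC) model with $S=n^\delta$ words per machine, even distinguishing one cycle from two is conjectured to take $\Omega(\log n)$ rounds. Behnezhad et al.\ \cite{BDE19} introduced the {\em adaptive} model, AMPC, to capture systems that run on top of a distributed hash table. There the output of each round is kept in a key-value store. In the next round a machine may query the store $O(S)$ times, choosing each query after it has seen the previous answers. (See Section~\ref{sec:model} for the definition.) With this ability the cycle problem, connectivity, minimum spanning forest and maximal independent set take $O(1)$ rounds \cite{BDE19,BDE20}. Charikar, Ma and Tan \cite{CMT20} proved unconditional lower bounds of $\Omega(1/\delta)$ rounds in a variant of the model where a key holds at most $S$ values. We call it the {\em bounded variant}.

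Distance problems are missing from this list. The parallel algorithms of Cohen \cite{C00}, Andoni, Stein and Zhong \cite{ASZ20} and Li \cite{Li20} can be simulated in MPC, and they give a $(1+\eps)$-approximation in $\polylog(n)$ rounds. So does the MPC algorithm of Dinitz and Nazari \cite{DN19}. Faster algorithms are known when some machine has memory for all the vertices. In that setting Dory and Matar \cite{DM24} obtained a $(1+\eps)$-approximation for unweighted graphs in $\poly(\log\log n)$ rounds. Recently Chang and Quek \cite{CQ26} obtained a constant-factor approximation for weighted graphs. It takes $O(\log\log n)$ rounds if all the machines are that large, and $O(\log^2\log n)$ rounds if only one is. To our knowledge, it has remained open whether adaptivity allows for near-exact shortest paths in $O(1)$ rounds, or even in $o(\log n)$ rounds, when {\em every} machine has memory $n^\delta$.

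We settle this question. For any constants $\delta,\eps,\gamma>0$, we compute a $(1+\eps)$-approximate shortest-path tree deterministically in $O(1)$ rounds, with total memory $O((m+n)\cdot n^\gamma)$. More generally, let $\log^2 n\le S\le n$ and write $\lambda=\log_S n$, so that $\lambda=1/\delta$ when $S=n^\delta$. Our algorithm takes
\begin{equation}\label{eq:rounds-intro}
O(\beta+\lambda\log\lambda)\ \text{ rounds},\qquad\text{where }\ \beta=O\left(\frac{1}{\gamma\eps}\right)^{15/\gamma+1}.
\end{equation}
In the bounded variant the number of rounds is larger by a factor of $O(\lambda)$. Table~\ref{table:sssp} lists the previous bounds next to the new ones.

Two gaps remain. As in the hopset-based algorithms of \cite{C00,DN19,DM24}, the total memory exceeds the input size by a small power of $n$. Also, in the bounded variant our upper bound for constant $\eps$ is nearly quadratic in the lower bound of $\Omega(\lambda)$, so it is tight only for constant $\delta$.

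\begin{table}[h]
\centering
\small
\begin{tabular}{|l|l|l|l|l|}
\hline
Reference & Model and local memory & Graphs & Stretch & Rounds\\
\hline\hline
\cite{C00,ASZ20,Li20,DN19} & MPC, $n^\delta$ & weighted & $1+\eps$ & $\polylog(n)$\\
\hline
\cite{DM24} & MPC, one machine with $\tO(n)$ & unweighted & $1+\eps$ & $\poly(\log\log n)$\\
\hline
\cite{CQ26} & MPC, one machine with $\tO(n)$ & weighted & $O(1)$ & $O(\log^2\log n)$\\
\cline{2-5}
 & MPC, $\tO(n)$ & weighted & $O(1)$ & $O(\log\log n)$\\
\hline\hline
{\bf This paper} & AMPC, $n^\delta$ & weighted & $1+\eps$ & $O(1)$\\
\cline{2-5}
 & AMPC, $S\ge\log^2 n$ & weighted & $1+\eps$ & $O(1+\lambda\log\lambda)$\\
\cline{2-5}
 & bounded AMPC, $S\ge\log^2 n$ & weighted & $1+\eps$ & $O(\lambda+\lambda^2\log\lambda)$\\
\hline
\end{tabular}
\caption{Single-source distances in undirected graphs, for constant $\eps$ and $\delta$. Here $\lambda=\log_S n$. Only the first row gives a previous bound for AMPC with local memory $n^\delta$.}\label{table:sssp}
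\end{table}

\subsection{Hopsets}

Write $d^{(t)}_G(u,v)$ for the minimum length of a $u$--$v$ walk in $G$ with at most $t$ edges, or {\em hops}. A set $H$ of weighted edges is a {\em $(\beta,\eps)$-hopset} of $G$ \cite{C00} if
\[
d_G(u,v)\le d^{(\beta)}_{G\cup H}(u,v)\le(1+\eps)\cdot d_G(u,v)\qquad\text{for all }u,v\in V.
\]
Given a hopset, $\beta$ iterations of Bellman-Ford approximate all the distances from a source.

Elkin and Neiman \cite{EN16} showed that there are hopsets with $n^{1+\gamma}$ edges whose hopbound is independent of $n$. Later they \cite{EN17}, and independently Huang and Pettie \cite{HP19}, showed that the emulator of Thorup and Zwick \cite{TZ06} is such a hopset. The parallel construction of \cite{EN17} passes through $\log n$ scales, one after the other. Thus the hopset can be used in a constant number of rounds, but building it takes polylogarithmically many. We build a $(\beta,\eps)$-hopset with $O(n^{1+\gamma})$ edges within the number of rounds in \eqref{eq:rounds-intro}, and with the value of $\beta$ given there. Besides shortest-path trees, this yields distance labels with stretch $(2\kappa-1)(1+\eps)$ in a constant number of rounds.

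\subsection{Technical Overview}

In one adaptive round every vertex can run Dijkstra's algorithm until it has found about $\sqrt S$ vertices. For connectivity, one then contracts each vertex into a sampled vertex that it has found, and repeats \cite{BDE19}. For distances, each such contraction loses a constant factor. If instead we keep all the vertices and just add the exact shortcuts, as in \cite{SS99}, then the hopbound is about $n/\sqrt S$.

We measure progress by a small set $P$ of {\em pivots}, rather than by a distance scale or a hop scale. Our invariant is that for every pair $x,y$ there is a walk of few hops from $x$, of length about $d_G(x,y)$, that ends {\em either at $y$ or at a pivot}. This is a form of the dichotomy that drives the analysis of the Thorup-Zwick hopset in \cite[Lemma 1]{EN17} and \cite{HP19}. Initially every vertex is a pivot, and when no pivot is left we have a hopset.

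The invariant implies that a shortest path can be rerouted through a pivot once in every few hops, at a small cost in length. So the graph of few-hop distances among the pivots preserves their distances almost exactly. (Compare the subemulators of \cite{ASZ20}, which have constant stretch.) If we establish the invariant in this {\em skeleton}, with a smaller set of pivots, we get it for $G$ as well.

The skeleton may be dense, so each pivot keeps only a short list of its lightest edges. In the usual constructions the hierarchy of pivots is sampled in advance, and one has to show that lists computed from approximate distances stay short. We proceed in the opposite order. We cut every list at a fixed size, and afterwards declare a hitting set of the full lists to be pivots. A walk that needs a missing edge can then stop at a pivot instead. No property of random samples is needed, so the choice of pivots is easy to derandomize.

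One application of this step, with an adaptive exploration of the skeleton, shrinks $P$ by a factor of $S^{\Omega(1)}$. However, it also multiplies the hopbound, and repeating it $\lambda$ times would cost a number of rounds exponential in $\lambda$. We avoid this with two nested loops. The inner loop keeps lists of {\em all} nearby vertices, and not only of pivots. This returns the hopbound to $3$ after each step. It also lets us cover many hops by repeated squaring \cite{CDKL19}, so we can afford an error of only $\eps/\lambda$ per step. The inner loop stalls when $P$ has shrunk by a factor of $n^{\Omega(\gamma)}$, since longer lists do not fit in the total memory. The outer loop keeps lists of pivots only, and calls the inner loop on the skeleton. It is the only place where the hopbound grows, and it has $O(1/\gamma)$ iterations, whatever $S$ is.

\subsection{Organization}

Section~\ref{sec:partial} contains the combinatorial part of the argument, which does not depend on the model. The hopset is constructed in Section~\ref{sec:model}, and Section~\ref{sec:faster} improves the number of rounds when keys may hold many values. Section~\ref{sec:paths} derives shortest-path trees, the lower bound, and distance labels.

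\section{Partial Hopsets}\label{sec:partial}

All graphs are undirected, have positive edge weights, and may be disconnected. For a set $Z$ of vertices, let $d^{(t)}_G(u,Z)=\min_{z\in Z}d^{(t)}_G(u,z)$, where the minimum over the empty set is $\infty$. Logarithms are to base $2$ unless a base is shown.

An {\em augmentation} of $G=(V,E,w)$ is a graph $\Gamma$ obtained from $G$ by adding edges, possibly parallel to existing ones, such that each added edge $\{u,v\}$ has weight at least $d_G(u,v)$. For $P\subseteq V$, an integer $h\ge0$ and $\alpha\ge1$, we call $(\Gamma,P)$ an {\em $(h,\alpha)$-partial hopset} of $G$ if $\Gamma$ is an augmentation of $G$ and
\begin{equation}\label{eq:partial}
d^{(h)}_\Gamma\big(x,P\cup\{y\}\big)\le\alpha\cdot d_G(x,y)\qquad\text{for all }x,y\in V.
\end{equation}
The vertices of $P$ are the {\em pivots}. The pair $(G,V)$ is a $(0,1)$-partial hopset. At the other extreme, if $P=\emptyset$, then the added edges form an $(h,\alpha-1)$-hopset.

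The next lemma reroutes a shortest path so that it meets pivots frequently.

\begin{lemma}\label{lem:reroute}
Let $(\Gamma,P)$ be an $(h,\alpha)$-partial hopset of $G$, and let $q\ge1$ and $t\ge 2q(h+1)+2h$ be integers. For any $x,y$ in the same component of $G$ there is a sequence $x=a_0,a_1,\dots,a_\ell=y$, with $\ell\ge1$ and $a_1,\dots,a_{\ell-1}\in P$, such that
\begin{equation}\label{eq:reroute}
\sum_{i=1}^{\ell}d^{(t)}_\Gamma(a_{i-1},a_i)\le\alpha\cdot(1+2/q)\cdot d_G(x,y)~.
\end{equation}
\end{lemma}
\begin{proof}
We may assume $x\neq y$. Let $\pi$ be a shortest $x$--$y$ path in $G$, and let $r(v)=d^{(h)}_\Gamma(v,P)$. Set $u_0=x$. Given $u_j\ne y$, let $u_{j+1}$ be the first vertex $v$ strictly after $u_j$ on $\pi$ for which $\alpha\cdot d_G(u_j,v)\ge r(u_j)$. If there is no such vertex, let $u_{j+1}=y$. The process ends with some $u_J=y$. Write $\Delta_j=d_G(u_j,u_{j+1})$, so that $\sum_{j=0}^{J-1}\Delta_j=d_G(x,y)$.

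Let $v$ be the predecessor of $u_{j+1}$ on $\pi$. Either $v=u_j$, or $\alpha\cdot d_G(u_j,v)<r(u_j)$. In the second case no pivot can be responsible for \eqref{eq:partial} for the pair $u_j,v$. Hence in both cases $d^{(h)}_\Gamma(u_j,v)\le\alpha\cdot d_G(u_j,v)$. Appending the edge of $\pi$ from $v$ to $u_{j+1}$ gives
\begin{equation}\label{eq:step}
d^{(h+1)}_\Gamma(u_j,u_{j+1})\le\alpha\cdot\Delta_j\qquad\text{for }0\le j\le J-1.
\end{equation}
If $j\le J-2$ then $u_{j+1}\neq y$, so $u_{j+1}$ was chosen by the first rule, and
\begin{equation}\label{eq:radius}
r(u_j)\le\alpha\cdot\Delta_j\qquad\text{for }0\le j\le J-2.
\end{equation}

Concatenate the walks given by \eqref{eq:step}, and call each of them a {\em step}. Divide the indices $0,\dots,J-2$ into blocks of $q$ consecutive indices, leaving fewer than $q$ indices at the end. In each block choose an index $j$ with minimum $\Delta_j$. At $u_j$, insert a detour that goes to a pivot by a walk of length $r(u_j)$ with at most $h$ hops, and returns the same way. By \eqref{eq:radius}, the detour has length at most $2\alpha\Delta_j$, which is at most $2\alpha/q$ times the sum of the values $\Delta_i$ in its block. The resulting $x$--$y$ walk therefore has length at most $\alpha(1+2/q)\cdot d_G(x,y)$.

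Let $a_1,\dots,a_{\ell-1}$ be the pivots at which the detours turn back. They cut the walk into $\ell$ pieces. A piece consists of at most two halves of detours and at most $2q$ steps. (The last piece has at most $q$ steps from the last block, at most $q-1$ left-over steps, and the step with index $J-1$.) So each piece has at most $2q(h+1)+2h\le t$ hops, and \eqref{eq:reroute} follows.
\end{proof}

\subsection{Reducing the Set of Pivots}\label{sec:extend}

Fix a list size $K\ge1$. Given a graph $\Gamma$, a set $U$ of its vertices, a hop limit $t$ and a vertex $u$, order the vertices $v\in U$ with $d^{(t)}_\Gamma(u,v)<\infty$ lexicographically by the pair $(d^{(t)}_\Gamma(u,v),v)$. The {\em list} $L^{(t)}_\Gamma(u,U)$ consists of the first $K$ vertices in this order, or of all of them if there are fewer, together with their $t$-hop distances from $u$. A list with $K$ vertices is {\em full}. If $u\in U$, then $u$ is the first vertex in its own list.

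Let $(\Gamma,P)$, $q$ and $t$ be as in Lemma~\ref{lem:reroute}, and let $P\subseteq U\subseteq V$. An {\em extension step} with target set $U$ does the following.
\begin{enumerate}
\item For each $u\in U$ compute $L(u)=L^{(t)}_\Gamma(u,U)$. Let $F$ be the set of edges $\{u,v\}$ with $u\in U$ and $v\in L(u)\setminus\{u\}$, with weights $d^{(t)}_\Gamma(u,v)$.
\item Choose a set $Q\subseteq U$ that intersects every full list $L(u)$.
\item Let the {\em skeleton} $X$ be the graph on the vertex set $P$ formed by the edges of $F$ with both endpoints in $P$. Compute an $(h',\alpha')$-partial hopset $(\Gamma_X,P_X)$ of $X$.
\item Return $\Gamma'=\Gamma\cup F\cup\Gamma_X$ and $P'=P_X\cup Q$.
\end{enumerate}

\begin{lemma}\label{lem:extend}
The pair $(\Gamma',P')$ is an $\big(h'+2\sigma,\ \alpha\alpha'(1+2/q)\big)$-partial hopset of $G$, where $\sigma=1$ if $U=V$, and $\sigma=t$ otherwise.
\end{lemma}
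\begin{proof}
An edge of $F$ weighs at least the distance in $G$ between its endpoints, and so $d_X\ge d_G$ on $P$. Thus the same holds for the edges of $\Gamma_X$, and $\Gamma'$ is an augmentation of $G$.

Take $x,y$ in the same component, and the sequence $a_0,\dots,a_\ell$ from Lemma~\ref{lem:reroute}. Call an index $i\ge 1$ {\em bad} if $a_{i-1},a_i\in U$ and $a_i\notin L(a_{i-1})$. Suppose that there is a bad index, and let $i$ be the first one. Since $d^{(t)}_\Gamma(a_{i-1},a_i)$ is finite, the list $L(a_{i-1})$ is full. So it contains some $z\in Q$, and $d^{(t)}_\Gamma(a_{i-1},z)\le d^{(t)}_\Gamma(a_{i-1},a_i)$. Replace the suffix $a_i,\dots,a_\ell$ by the single vertex $z$. Thus we may assume that we have a sequence $a_0,\dots,a_\ell$ that starts at $x$, ends in $Q\cup\{y\}$, has its interior vertices in $P$, satisfies \eqref{eq:reroute}, and has no bad index.

For every $i$, the graph $\Gamma'$ contains an $a_{i-1}$--$a_i$ walk of length $d^{(t)}_\Gamma(a_{i-1},a_i)$ with at most $\sigma$ hops. Indeed, if $U=V$ then these two vertices are equal or joined by an edge of $F$, and otherwise we use the walk in $\Gamma$. This settles the case $\ell=1$.

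Let $\ell\ge2$. As $P\subseteq U$ and no index is bad, any two consecutive interior vertices are equal or adjacent in $X$. Hence
\[
d^{(h')}_{\Gamma_X}\big(a_1,P_X\cup\{a_{\ell-1}\}\big)\le\alpha'\cdot d_X(a_1,a_{\ell-1})\le\alpha'\cdot\sum_{i=2}^{\ell-1}d^{(t)}_\Gamma(a_{i-1},a_i)~.
\]
Go from $x$ to $a_1$, and then follow a walk that attains the left-hand side. If it ends in $P_X$, stop. Otherwise it ends at $a_{\ell-1}$, and we continue to $a_\ell$. In both cases we reach $P'\cup\{y\}$ within $h'+2\sigma$ hops, and the length is at most $\alpha'$ times the left-hand side of \eqref{eq:reroute}.
\end{proof}

\section{The Adaptive Model}\label{sec:model}

An AMPC computation \cite{BDE19} uses key-value stores ${\cal D}_0,{\cal D}_1,\dots$, where keys and values have $O(1)$ words, and ${\cal D}_0$ holds the input. In round $i$, each machine makes $O(S)$ queries to ${\cal D}_{i-1}$ and writes $O(S)$ pairs to ${\cal D}_i$. A query may depend on the answers to earlier ones, and several machines may read the same key. If $j$ values are written under a key $x$, they can be read as $(x,1),\dots,(x,j)$ in some arbitrary order, and a query for a missing key returns an empty answer. In the bounded variant \cite{CMT20} a key may receive only $O(S)$ values in a round. The {\em total memory} is $S$ times the number of machines. Data that is needed later is copied from round to round, and it counts towards the total memory.

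The input is the edge list of a simple graph on the vertices $0,\dots,n-1$, with integer weights in $[1,W]$. A word has $\Theta(\log(nW))$ bits. We fix a constant $0<\gamma\le1$, which the $O$-notation for rounds and memory may hide, and we assume that $n$ is sufficiently large. Let $\log^2n\le S\le n$ and $1/\log n\le\eps\le1$, and set
\[
\lambda=\log_Sn~,\qquad K=\lceil n^{\gamma/5}\rceil~,\qquad k=\min\{\lfloor\sqrt S\rfloor,K\}~.
\]
Note that $k\ge\lfloor\log n\rfloor\ge256$.

Let $T$ be a number of rounds that suffices to sort an array of $M\le n^{O(1)}$ records, and to compute the prefix sums of an array of $M$ non-negative integers of size $n^{O(1)}$, with total memory $O(M\cdot n^{\gamma/8}+S)$. Both tasks can be done deterministically in $O(\log_SM)$ MPC rounds with linear total memory \cite{G99,GSZ11}, and an MPC round is also a round of the bounded variant. So we can always take $T=O(\lambda)$. With these two primitives we can filter an array, group its records, number the records in each group, and count them, all in $O(T)$ rounds.

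All the data in our construction will take $(m+n)\cdot K^4\cdot\polylog(n)$ words. Since $4/5+1/8<1$, the total memory will be $O((m+n)\cdot n^\gamma)$.

\subsection{Lists and Hitting Sets}

The first claim computes the lists. Its two parts are the source detection of Lenzen and Peleg \cite{LP13}, and the filtered squaring of Censor-Hillel et al.\ \cite{CDKL19}. We include the proof because we need the lists exactly, including the order among ties.

\begin{claim}\label{claim:lists}
Let $\Gamma$ be a graph with at most $n$ vertices and $\mu\le n^{O(1)}$ edges. The lists $L^{(t)}_\Gamma(u,U)$ of all its vertices $u$ can be computed
\begin{enumerate}
\item[(a)] in $O(t\cdot T)$ rounds, with arrays of length $O((\mu+n)K)$, for any $U$ and $t\ge1$;
\item[(b)] in $O(T\log(2t))$ rounds, with arrays of length $O(\mu+nK^2)$, if $U$ is the whole vertex set and $t$ is a power of $2$.
\end{enumerate}
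\end{claim}
\begin{proof}
We omit $\Gamma$ and $U$ from the notation. To compute the lists for a hop limit $j$, we generate {\em candidates} $(u,v,c)$ with $v\in U$ and $c\ge d^{(j)}(u,v)$. For each pair $u,v$ we keep the smallest $c$, and for each $u$ we keep the $K$ smallest pairs $(c,v)$. This takes $O(T)$ rounds. The outcome is $L^{(j)}(u)$, provided that every $v\in L^{(j)}(u)$ has a candidate with $c=d^{(j)}(u,v)$. Indeed, the other vertices come later in the true order, and overestimating their distances does not move them forward.

We will use the following fact. Suppose that $v\in L^{(j+i)}(u)$, and that $d^{(j+i)}(u,v)=c+d^{(i)}(x,v)$, where $c$ is the length of a $u$--$x$ walk with at most $j$ hops. Then $v\in L^{(i)}(x)$. This is because every vertex that precedes $v$ in the $i$-hop order of $x$ also precedes it in the $(j+i)$-hop order of $u$.

For (a), start with $L^{(0)}(u)$, which is $\{u\}$ if $u\in U$ and is empty otherwise. The candidates for $L^{(i+1)}(u)$ are the entries of $L^{(i)}(u)$ and, for each edge $\{u,x\}$, the entries of $L^{(i)}(x)$ increased by the weight of that edge. By the fact above, they include the correct ones.

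For (b), the candidates for $L^{(1)}(u)$ are $u$ itself and the edges at $u$. The candidates for $L^{(2i)}(u)$ are the triples $(u,v,d^{(i)}(u,x)+d^{(i)}(x,v))$ with $x\in L^{(i)}(u)$ and $v\in L^{(i)}(x)$. Let $v\in L^{(2i)}(u)$, and choose $x$ with $d^{(2i)}(u,v)=d^{(i)}(u,x)+d^{(i)}(x,v)$. By the fact above, $v\in L^{(i)}(x)$. If $x'$ precedes $x$ in the $i$-hop order of $u$, then
\[
d^{(2i)}(u,x')\le d^{(i)}(u,x')\le d^{(i)}(u,x)\le d^{(2i)}(u,v)~.
\]
The last inequality is strict unless $x=v$. If $x=v$ and equality holds throughout, then $x'<v$. So $x'$ precedes $v$ in the $2i$-hop order of $u$. Hence there are fewer than $K$ such vertices $x'$, and $x\in L^{(i)}(u)$.

In both parts, the $j$th entry of the list of $x$ is stored under the key $(x,j)$, so a candidate is generated with $O(1)$ queries.
\end{proof}

For the hitting sets we can afford to lose a square root. This allows us to try all the seeds of a nearly pairwise independent hash function in parallel, in the manner of Luby \cite{L86}. (See \cite{CDMV26} for deterministic hitting sets in MPC.)

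\begin{claim}\label{claim:hit}
Let $U\subseteq V$ and $1\le\kappa\le K$. Suppose that each vertex $u$ in some subset of $U$ has a set $L(u)\subseteq U$ of exactly $\kappa$ vertices, with $u\in L(u)$. Then a set $Q\subseteq U$ that intersects all these sets and satisfies $|Q|\le4|U|/\sqrt\kappa$ can be found deterministically in $O(T)$ rounds, with arrays of length $O(nK^4\log^3n)$.
\end{claim}
\begin{proof}
Let $b=\lceil\log n\rceil$, and let $p$ be a prime with $\kappa b\le p\le2\kappa b$. For a vertex $v$, let $f_v$ be the polynomial over $\mathbb{F}_p$, of degree less than $b$, whose coefficients are the bits of $v$. A {\em seed} $(z,a,c)\in\mathbb{F}_p^3$ {\em marks} $v$ if $a\cdot f_v(z)+c\in\{0,\dots,\lceil p/\sqrt\kappa\rceil-1\}$. The set $Q$ of the seed consists of the marked vertices of $U$, and of every $u$ whose set $L(u)$ has no marked vertex. It intersects all the sets, for every seed.

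Under a uniformly random seed, each vertex is marked with the same probability $\theta$, where $1/\sqrt\kappa\le\theta\le2/\sqrt\kappa$. For $v\ne v'$ we have $f_v(z)=f_{v'}(z)$ with probability at most $b/p\le1/\kappa$. For any other $z$, the marks of $v$ and $v'$ are independent. So their indicators have covariance at most $\theta/\kappa$. The number of marked vertices in $L(u)$ thus has mean $\kappa\theta$ and variance at most $2\kappa\theta$. By Chebyshev's inequality, it is zero with probability at most $2/(\kappa\theta)\le2/\sqrt\kappa$. Hence $\mathbb{E}[|Q|]\le4|U|/\sqrt\kappa$.

We create a record for every seed and every vertex, and for every seed and every entry of a set. There are $O(p^3\cdot n\kappa)$ records. By grouping and counting we find $|Q|$ for all the seeds, and we choose a seed that minimizes it.
\end{proof}

The next claim is the only part of the construction that queries the store adaptively.

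\begin{claim}\label{claim:local}
Let $X$ be a graph on $N$ vertices of $V$, with at most $nK$ edges. In $O(T)$ rounds we can compute a $(1,1)$-partial hopset of $X$ that adds at most $Nk$ edges and has at most $4N/\sqrt k$ pivots.
\end{claim}
\begin{proof}
Among parallel edges keep a lightest one, and sort the edges at each vertex by weight. For each vertex $u$, run Dijkstra's algorithm from $u$ until $k$ vertices are settled or the component is exhausted, reading only the $k$ lightest edges of each settled vertex. This is a valid run of Dijkstra's algorithm on $X$. Indeed, while fewer than $k$ vertices are settled, a lightest edge from a settled vertex to an unsettled one is among the edges that were read. A run makes $O(k^2)=O(S)$ queries, so all the runs take a single round and $O(nK^2+S)$ total memory.

Let $L(u)$ be the set of settled vertices. Add an edge of weight $d_X(u,v)$ from $u$ to each other $v\in L(u)$. Obtain the pivots by applying Claim~\ref{claim:hit} to the sets $L(u)$ of size $k$. To verify \eqref{eq:partial}, let $x,y$ be in the same component. If $y\in L(x)$, then one hop reaches $y$ with length $d_X(x,y)$. Otherwise $|L(x)|=k$, so $L(x)$ contains a pivot $z$, and $d_X(x,z)\le d_X(x,y)$.
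\end{proof}

\subsection{Constructing the Hopset}\label{sec:construct}

We begin with the inner loop. It shrinks the set of pivots by a power of $n$ and keeps the hopbound at $3$.

\begin{lemma}\label{lem:inner}
Let $Y$ be a graph on $N$ vertices of $V$, with at most $nK$ edges, and let $\Omega(1/\log n)\le\eta\le1$. In $O(T\cdot\lambda\log(2\lambda/\eta))$ rounds we can compute a $(3,1+\eta)$-partial hopset of $Y$ that adds $O(nK\log n)$ edges and has at most $7N/\sqrt K$ pivots.
\end{lemma}
\begin{proof}
Let $\tau=\lceil2\log K/\log k\rceil$. Since $k=K$ or $k=\lfloor\sqrt S\rfloor$, we have $\tau=O(\lambda)$. Let $q=\lceil4\tau/\eta\rceil$, and let $t$ be the least power of $2$ that is at least $8q+6$.

Start with $\Gamma_0=Y$ and with all the vertices of $Y$ as the pivot set $P_0$. This is a $(3,1)$-partial hopset. For $i=0,\dots,\tau-1$, obtain $(\Gamma_{i+1},P_{i+1})$ from $(\Gamma_i,P_i)$ by an extension step whose target set is the whole vertex set of $Y$. The lists are computed by Claim~\ref{claim:lists}(b), the set $Q$ by Claim~\ref{claim:hit}, and the partial hopset of the skeleton by Claim~\ref{claim:local}.

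We apply Lemma~\ref{lem:extend} with $h=3$ and $h'=\alpha'=\sigma=1$. By induction, $(\Gamma_i,P_i)$ is a $(3,(1+2/q)^i)$-partial hopset of $Y$. The final stretch is $(1+2/q)^\tau\le e^{\eta/2}\le1+\eta$.

The number of pivots satisfies
\[
|P_{i+1}|\le\frac{4|P_i|}{\sqrt k}+\frac{4N}{\sqrt K}~.
\]
As $k\ge256$, we have $4/\sqrt k\le k^{-1/4}\le1/4$. It follows that
\[
|P_\tau|\le N\cdot k^{-\tau/4}+\frac43\cdot\frac{4N}{\sqrt K}\le\frac{7N}{\sqrt K}~.
\]
Each of the $\tau=O(\log n)$ steps adds at most $N(K+k)$ edges, and takes $O(T\log t)=O(T\log(2\lambda/\eta))$ rounds.
\end{proof}

We turn to the outer loop. Set
\[
R=\lfloor15/\gamma\rfloor+1~,\qquad\eta=\frac{\eps}{4R}~,\qquad q=\lceil8R/\eps\rceil~,\qquad\beta=(8q)^R~.
\]
Start with $(\Gamma_0,P_0)=(G,V)$ and $h_0=0$. For $j=0,\dots,R-1$, let $t_j=2q(h_j+1)+2h_j$, and obtain $(\Gamma_{j+1},P_{j+1})$ by an extension step with hop limit $t_j$ and target set $U=P_j$. This time the lists are computed by Claim~\ref{claim:lists}(a), and the partial hopset of the skeleton by Lemma~\ref{lem:inner}. The set $Q$ again comes from Claim~\ref{claim:hit}. Let $h_{j+1}=3+2t_j$.

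By Lemma~\ref{lem:extend} and induction, $(\Gamma_j,P_j)$ is an $(h_j,\alpha_j)$-partial hopset of $G$, with
\[
\alpha_j=\big((1+\eta)(1+2/q)\big)^j\le e^{\eps/4+\eps/4}\le1+\eps~.
\]
Since $t_j\le4q(h_j+1)-2$, we have $h_{j+1}+1\le8q(h_j+1)$, and so $h_R\le\beta$. The number of pivots satisfies
\[
|P_{j+1}|\le\frac{7|P_j|}{\sqrt K}+\frac{4|P_j|}{\sqrt K}\le\frac{|P_j|}{K^{1/3}}~.
\]
Therefore $|P_R|\le n/K^{R/3}\le n^{1-\gamma R/15}<1$. No pivot is left, and the edges added to $G$ form a $(\beta,\eps)$-hopset. There are $O(nK\log n)=O(n^{1+\gamma})$ of them.

The lists of the outer loop take $O(T\sum_jt_j)=O(T\beta)$ rounds. The calls to Lemma~\ref{lem:inner} take $O(T\lambda\log(2\lambda/\eps))$ rounds. This is $O(T(\beta+\lambda\log\lambda))$, because $\lambda\log(1/\eps)$ is at most $\lambda\log\lambda$ if $1/\eps\le\lambda$, and at most $1/\eps^2\le\beta$ otherwise. Every array has length at most $(m+n)K^4\cdot\polylog(n)$, as promised.

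It remains to check that the weights fit in $O(1)$ words. A step of the inner loop multiplies the largest weight by at most $tk$. Here $t=\polylog(n)$, so $tk=k^{O(1)}$. Thus a call to Lemma~\ref{lem:inner} multiplies it by $k^{O(\tau)}=K^{O(1)}$. The lists of an outer step multiply it by at most $t_j\le\beta=\polylog(n)$. So all the weights are at most $n^{O(1)}\cdot W$.

Substituting $T=O(\lambda)$, we arrive at the following.

\begin{theorem}\label{thm:hopset}
Fix a constant $0<\gamma\le1$. Let $G$ be a weighted undirected graph with $n$ vertices and $m$ edges, let $\log^2n\le S\le n$ and $1/\log n\le\eps\le1$, and write $\lambda=\log_Sn$. There is a deterministic algorithm in the bounded variant of AMPC, with local memory $O(S)$ and total memory $O((m+n)\cdot n^\gamma)$, that computes a $(\beta,\eps)$-hopset of $G$ with $O(n^{1+\gamma})$ edges in $O(\lambda\cdot(\beta+\lambda\log\lambda))$ rounds, where
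\begin{equation}\label{eq:beta}
\beta=O\left(\frac1{\gamma\eps}\right)^{15/\gamma+1}~.
\end{equation}
\end{theorem}

\subsection{Improved Number of Rounds}\label{sec:faster}

In the model as defined in \cite{BDE19}, a key may hold any number of values. We now show that in this case $T=O(1)$, even if $S$ is only $\log^2n$. Let $g=\lceil n^{\gamma/10}\rceil$.

First, many sums, each of $g$ non-negative integers of size $n^{O(1)}$, can be computed together in two rounds. For every bit position $i$ at which a summand has a $1$, we write a value under the key (name of the sum, $i$). In the next round a machine finds the number $c_i$ of values under each of these $O(\log n)$ keys, by a binary search for the last index with a non-empty answer. It outputs $\sum_i2^ic_i$. This takes $O(\log^2n)=O(S)$ queries for each sum.

For prefix sums, place a $g$-ary tree over the array. Its depth is $O(1/\gamma)$. Going up, compute the total of each node. For each node, also compute the sum of the totals of its left siblings. The prefix sum at a leaf is obtained by adding up these values along its path to the root.

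For sorting, break ties by the initial position, and merge $g$ sorted runs at a time, in $O(1/\gamma)$ stages. In a stage, each record finds the number of smaller records in each of the $g$ runs by binary search. The sum of these $g$ numbers gives its position in the merged run.

Both procedures take $O(1)$ rounds and $O(Mg\log^2n+S)=O(Mn^{\gamma/8}+S)$ total memory. The bound of $O(T(\beta+\lambda\log\lambda))$ from Section~\ref{sec:construct} now gives the next theorem.

\begin{theorem}\label{thm:faster}
In the AMPC model, the hopset of Theorem~\ref{thm:hopset} can be computed deterministically in $O(\beta+\lambda\log\lambda)$ rounds, with the same local and total memory.
\end{theorem}

\section{Shortest Paths}\label{sec:paths}

Let $\Gamma$ be the union of $G$ and the hopset, and let $s$ be a source. Claim~\ref{claim:lists}(a), with $U=\{s\}$ and $t=\beta$, computes the values $D(v)=d^{(\beta)}_\Gamma(s,v)$ in $O(T\beta)$ rounds. These are $(1+\eps)$-approximate distances. To obtain a tree of $G$, we replace the hopset edges in the reverse order of their creation, following the approach of Elkin and Matar \cite{EM21}.

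\paragraph{Recording the edges.}
Regard every list entry that joins two distinct vertices as an edge, including the entries of the intermediate lists in Claim~\ref{claim:lists}. Each Bellman-Ford iteration, each squaring, each computation of the one-hop lists, and each application of Claim~\ref{claim:local} creates a new {\em generation} of edges. The edges of $G$ form generation $0$. By the count in Section~\ref{sec:construct}, there are $g^*=O(\beta+\lambda\log\lambda)$ generations.

An edge of generation $i\ge1$ has the same endpoints and the same length as a walk of at most $k$ edges from earlier generations. In Claim~\ref{claim:lists} this walk consists of the one or two edges that produced the winning candidate. In Claim~\ref{claim:local} it is the path found by Dijkstra's algorithm. We call it the {\em recipe} of the edge, and store it with the edge. As $g^*=\polylog(n)$, all the recipes take $nK^2\cdot\polylog(n)$ words, which is within our budget.

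\paragraph{Replacing the edges.}
We maintain a label $D(v)$ for each vertex in the component of $s$, with $D(s)=0$. Each such $v\neq s$ also has a {\em parent edge} $e(v)=\{u,v\}$, which satisfies
\begin{equation}\label{eq:parent}
D(u)+w(e(v))\le D(v)~.
\end{equation}
Initially $D(v)=d^{(\beta)}_\Gamma(s,v)$, and $e(v)$ is the last edge of a walk that attains this value. The Bellman-Ford computation supplies this edge, and \eqref{eq:parent} holds since $D(u)\le d^{(\beta-1)}_\Gamma(s,u)$.

For $i=g^*,\dots,1$ we do the following, assuming that all the parent edges have generation at most $i$. A vertex $v$ whose parent edge has generation less than $i$ makes the {\em offer} $(D(v),e(v))$ to itself. Now consider a vertex $v$ whose parent edge $\{u,v\}$ has generation $i$. Let $u=z_0,z_1,\dots,z_\ell=v$ be its recipe, with edges $e_1,\dots,e_\ell$. For each $1\le j\le\ell$, the vertex $v$ makes the offer
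\[
\big(D(u)+w(e_1)+\dots+w(e_j),\ e_j\big)
\]
to $z_j$. Every vertex other than $s$ adopts an offer of minimum value as its new label $D'$ and parent edge. The source keeps its label $D'(s)=0$. A recipe fits on one machine, so this takes $O(T)$ rounds.

\begin{claim}\label{claim:tree}
In this step no label increases, all the new parent edges have generation less than $i$, and \eqref{eq:parent} is preserved.
\end{claim}
\begin{proof}
Every $v\ne s$ receives an offer from itself. Its value is at most $D(v)$, by \eqref{eq:parent}. So no label increases. All the offered edges have generation less than $i$. If a vertex keeps its old parent edge and label, then \eqref{eq:parent} still holds, because the label of its parent did not increase. If $z_j$ adopts the offer above, it suffices to check that $D'(z_{j-1})\le D(u)+w(e_1)+\dots+w(e_{j-1})$. For $j=1$ this says that $D'(u)\le D(u)$. For $j>1$, either $z_{j-1}=s$, or $z_{j-1}$ received an offer of exactly this value.
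\end{proof}

At the end, all the parent edges belong to $G$. The weights are positive, so by \eqref{eq:parent} the labels strictly decrease as we follow parent edges. Hence these edges form a tree rooted at $s$. Summing \eqref{eq:parent} along the tree path to $v$ bounds its length by $D(v)\le(1+\eps)\cdot d_G(s,v)$. The replacement takes $O(Tg^*)$ rounds in all, and we have proved our main result.

\begin{theorem}\label{thm:sssp}
Let $G$, $\gamma$, $S$, $\eps$, $\lambda$ and $\beta$ be as in Theorem~\ref{thm:hopset}, and let $s\in V$. There is a deterministic AMPC algorithm, with local memory $O(S)$ and total memory $O((m+n)\cdot n^\gamma)$, that computes a $(1+\eps)$-approximate shortest-path tree for $s$, and $(1+\eps)$-approximate distances from $s$, in $O(\beta+\lambda\log\lambda)$ rounds. In the bounded variant it takes $O(\lambda\cdot(\beta+\lambda\log\lambda))$ rounds.

In particular, if $\eps$ is a constant and $S=n^\delta$ for a constant $\delta>0$, then the number of rounds is $O(1)$ in both variants.
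\end{theorem}

\begin{remark}
In the bounded variant, any deterministic algorithm that approximates distances within a finite factor needs $\Omega(\lambda)$ rounds, regardless of its total memory. Charikar, Ma and Tan \cite[Section 3.1]{CMT20} showed that a total Boolean function computed deterministically in $r$ rounds of this variant, with capacity $S$ per machine and per key, has degree at most $S^{2r}$ as a real polynomial. Given bits $x_1,\dots,x_N$, take the vertices $(i,b)$ for $0\le i\le N$ and $b\in\{0,1\}$, and join $(i-1,b)$ to $(i,b\oplus x_i)$ by a unit edge. The edge list can be written in one round. The distance from $(0,0)$ to $(N,0)$ is finite exactly when $x_1\oplus\dots\oplus x_N=0$, and parity has degree $N=n/2-1$.
\end{remark}

\subsection{Distance Labels}

Hopsets are commonly combined with the distance oracle of Thorup and Zwick \cite{TZ05}; see \cite{DN19} for the MPC model. With our hopset this takes a constant number of rounds.

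Fix constants $\delta,\eps>0$ and an integer constant $\kappa\ge2$, and let $S=n^\delta$. Let $\Gamma$ be the union of $G$ and a $(\beta,\eps/(2\kappa))$-hopset. Write $D=d^{(\beta)}_\Gamma$ and $\alpha=1+\eps/(2\kappa)$. Set $A_0=V$, and for $0\le i\le\kappa-2$ let $A_{i+1}$ contain each vertex of $A_i$ independently with probability $n^{-1/\kappa}$. The {\em label} of $u$ consists of the lists $L_i(u)=L^{(\beta)}_\Gamma(u,A_i)$ for $0\le i<\kappa$, where the list size is now $\lceil c\cdot n^{1/\kappa}\ln n\rceil$ for a large constant $c$. They are computed by Claim~\ref{claim:lists}(a), which holds for any list size. With high probability, every full list $L_i(u)$ with $i\le\kappa-2$ meets $A_{i+1}$, and $A_{\kappa-1}$ is too small for any list $L_{\kappa-1}(u)$ to be full.

Given the labels of $u$ and $v$, we return the minimum of $D(u,z)+D(v,z)$ over the vertices $z$ that appear in both. This is at least $d=d_G(u,v)$. For the upper bound, let $d<\infty$. Suppose that one endpoint $x\in\{u,v\}$ has a vertex $z\in L_i(x)$ with $D(x,z)\le i\alpha^id$. This holds for $i=0$, with $z=x$. The other endpoint $y$ satisfies
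\[
D(y,z)\le\alpha\cdot(d+D(x,z))\le(i+1)\alpha^{i+1}d~.
\]
If $z\in L_i(y)$, the answer is at most $(2i+1)\alpha^{i+1}d$. Otherwise $L_i(y)$ is full, so $i\le\kappa-2$ and $D(y,A_{i+1})\le D(y,z)$. Then the first vertex of $L_{i+1}(y)$ satisfies our assumption for $i+1$. The process stops with some $i\le\kappa-1$, and $\alpha^\kappa\le e^{\eps/2}\le1+\eps$. We record the outcome.

\begin{corollary}
For any constants $0<\delta,\eps,\gamma\le1$ and any constant integer $\kappa\ge2$, there is a randomized $O(1)$-round AMPC algorithm, with local memory $O(n^\delta)$ and total memory $O((m+n)\cdot n^{\gamma+1/\kappa})$, that assigns a label of $O(n^{1/\kappa}\log n)$ words to each vertex of a weighted undirected graph. With high probability, the labels of any two vertices determine their distance up to a factor of $(2\kappa-1)(1+\eps)$.
\end{corollary}

\end{document}
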